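\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\par\bigskip}
\newenvironment{main}[1]{\par\bigskip\noindent{\bf #1}\itshape}{\par\bigskip}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Span}{\operatorname{span}}

\title{Extrinsic Symplectic Symmetric Spaces are Quartic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
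\maketitle

\begin{abstract}
We prove that a connected symplectic submanifold of a symplectic vector space with parallel second fundamental form is an open part of the graph of an explicit polynomial map of degree at most four, and we characterize the graphs which occur. Hence every extrinsic symplectic immersion of a symmetric space is a closed embedding, the space is symplectomorphic to $\R^{2n}$, and its geodesics are polynomial curves of degree at most six. Both degrees are optimal.

The transvection group, which was known to be solvable, turns out to be always nilpotent. The earlier examples were at most $3$-step nilpotent; we show that the possible steps are exactly the odd numbers. Finally, we parametrize all extrinsic symplectic immersions of a given space.
\end{abstract}

\section{Introduction}

A submanifold of Euclidean space is called extrinsically symmetric if it is preserved by the reflections in all its affine normal spaces. Ferus \cite{Fe1,Fe2} proved that locally these are the submanifolds with parallel second fundamental form, and he classified them; see also \cite{Str}. Indefinite metrics are treated in \cite{Kath,KE}.

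Cahen, Gutt, Richard and Schwachh\"ofer \cite{CGRS} applied the same definition to symplectic submanifolds of a symplectic vector space $(V,\Om)$, which gives the {\em extrinsic symplectic symmetric spaces} (e.s.s.s.). They constructed examples as intersections of quadrics, showed that there are no others in codimension two, and found an algebraic condition on the second fundamental form. Each solution of this condition yields an orbit of a group of affine maps, which is an e.s.s.s.\ provided that it is embedded.

Krantz and Schwachh\"ofer \cite{KS} avoided this proviso by working with {\em extrinsic symplectic immersions}. These are the immersions $\phi:M\to V$ of a symmetric space for which $\phi^*\Om$ is non-degenerate and which intertwine the symmetry at each point with the reflection in the affine normal space. They proved that a symplectic immersion has parallel second fundamental form exactly if it is a local diffeomorphism followed by an extrinsic symplectic immersion. They also showed that each extrinsic symplectic immersion reduces to a {\em full} one, whose image lies in no proper affine subspace, and that the full one is determined by $(M,\phi^*\Om)$ up to affine equivalence.

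Two questions arise from \cite{KS}. Is every extrinsic symplectic immersion an embedding? Is the transvection group always at most $3$-step nilpotent, as in the examples known then? The strongest general result of which we are aware is the theorem of Schwachh\"ofer \cite{Sch} that this group is solvable. According to \cite{Sch}, the examples in Richard's thesis \cite{R}, which we have not seen, are $3$-step nilpotent as well.

We answer both questions by means of an explicit formula for the submanifold. All manifolds are assumed to be connected. Let $V=T\oplus N$ be an $\Om$-orthogonal splitting and let $\al:T\times T\to N$ be symmetric and bilinear. For $x,y\in T$ and $\xi\in N$, define the shape operator $A_\xi:T\to T$ by $\Om(A_\xi x,y)=\Om(\al(x,y),\xi)$, and put
\[
S(x,y):=A_{\al(x,y)},\qquad x^3:=S(x,x)x,\qquad x^5:=S(x,x)x^3.
\]
We call $\al$ {\em admissible} if
\begin{equation}\label{eq:adm}
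\al(x^3,y)=\al\bigl(x,\;3S(x,x)y-2S(x,y)x\bigr)\qquad\text{for all }x,y\in T.
\end{equation}
This is a two-variable form of the condition in \cite{CGRS}. Finally, let
\[
f_\al(x):=\tfrac12\al(x,x)-\tfrac18\al(x,x^3),\qquad \Ga_\al:=\{x+f_\al(x)\mid x\in T\}\subset V.
\]
Our main result is the following strengthening of \cite[Theorem A]{KS}.

\begin{main}{Theorem A}
If $\al$ is admissible, then the graph $\Ga_\al$ is an e.s.s.s.\ with second fundamental form $\al$ at the origin.

Let $\phi:M\to V$ be a symplectic immersion with $\phi(p_0)=0$ and $d\phi(T_{p_0}M)=T$, and let $\al$ be its second fundamental form at $p_0$. Then $\phi$ has parallel second fundamental form if and only if $\al$ is admissible and $\phi(M)$ is an open subset of $\Ga_\al$.
\end{main}

The bound on the degree depends neither on the dimension nor on the codimension, and neither fullness nor completeness is assumed. In particular, the first question has a positive answer.

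\begin{main}{Corollary B}
Every extrinsic symplectic immersion $\phi:M\to V$ is a closed embedding. The exponential maps of $M$ are diffeomorphisms, and $(M,\phi^*\Om)$ is symplectomorphic to a symplectic vector space. Geodesics are mapped to polynomial curves of degree at most $6$, and of degree at most $5$ if $\phi$ is full.
\end{main}

The same computation improves the theorem of \cite{Sch}, without using it. The {\em step} of a nilpotent Lie group or algebra is the greatest length of a non-zero iterated bracket.

\begin{main}{Theorem C}
Let $\phi:M\to V$ be an extrinsic symplectic immersion, $\dim M>0$. Then the transvection group of $M$ is nilpotent of odd step, and it is induced by a unipotent group of affine maps of $V$. Every Jacobi operator $J=R(\cdot,z)z$ satisfies $J^3=0$.

If $\dim M\le4$, then the step is at most $3$; if in addition $\phi$ is full, then $\deg f_\al\le2$.
\end{main}

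These statements are sharp, and the second question has a negative answer.

\begin{main}{Theorem D}
There is a full six-dimensional e.s.s.s.\ in $\R^{10}$ with $\deg f_\al=4$, with a geodesic of degree $5$, with a Jacobi operator whose square is non-zero, and with a transvection group of step $5$. There is a six-dimensional e.s.s.s.\ in $\R^{12}$ with a geodesic of degree $6$.

For every odd $c\geq1$ there is an e.s.s.s.\ of dimension $2^{c+2}$ whose transvection group has step $c$. The derived lengths of these groups are unbounded.
\end{main}

Lastly, we complete the uniqueness theorem of \cite{KS} by listing all immersions, full or not.

\begin{main}{Theorem E}
Let $(M,\om)$ be a symplectic symmetric space with a full extrinsic symplectic immersion into $V_0$ which induces $\om$. There is a vector space $H$, given by (\ref{eq:H}) in terms of $\om$ and the curvature, with the following property. For every $(V,\Om)$, the extrinsic symplectic immersions $M\to V$ which induce $\om$, up to affine symplectic maps of $V$, correspond bijectively to the subspaces of $H$ of codimension at most $\frac12(\dim V-\dim V_0)$.
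\end{main}

The use of the triple product $S(x,y)z$ comes from the Euclidean theory, where it leads to a Jordan triple system \cite{Fe2,BR}. There one has $S(x,x^3)x=x^5$. In the symplectic case we find $S(x,x^3)x=-2x^5$ instead, and this discrepancy forces all seventh powers to vanish.

Section~\ref{sec:prelim} fixes the notation and relates admissible forms to parallel immersions. Section~\ref{sec:powers} contains the main computation. We deduce Theorem~A and Corollary~B in section~\ref{sec:graphs}, and Theorems~C, D and E in sections~\ref{sec:nilpotent}, \ref{sec:examples} and \ref{sec:nonfull}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible forms}

Let $V=T\oplus N$ and $\al$ be as in the introduction, and let $\om:=\Om|_T$. Following \cite{CGRS,KS}, we define $\La(x)\in\fsp(V,\Om)$ for $x\in T$ by
\[
\La(x)(y+\xi):=A_\xi x+\al(x,y),\qquad y\in T,\ \xi\in N.
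\]
The commutator $D(x,y):=[\La(x),\La(y)]$ preserves $T$ and $N$. For $v\in T$ and $\xi\in N$,
\begin{equation}\label{eq:D}
D(x,y)v=S(y,v)x-S(x,v)y,\qquad D(x,y)\xi=\al(x,A_\xi y)-\al(y,A_\xi x).
\end{equation}
The condition of \cite[Lemma 1.5]{CGRS} is
\begin{equation}\label{eq:triple}
[D(x,y),\La(z)]=\La(D(x,y)z)\qquad\text{for all }x,y,z\in T.
\end{equation}

\begin{lem}\label{lem:adm}
The form $\al$ is admissible if and only if (\ref{eq:triple}) holds.
\end{lem}

\begin{proof}
The difference of the two sides of (\ref{eq:triple}) lies in $\fsp(V,\Om)$ and interchanges $T$ and $N$. So it is zero as soon as it vanishes on $T$. Its value on $v\in T$ is
\begin{equation}\label{eq:Theta}
\Theta(x,y;z,v):=D(x,y)\al(z,v)-\al(D(x,y)z,v)-\al(z,D(x,y)v).
\end{equation}
By (\ref{eq:D}), admissibility means that $\Theta(z,y;z,z)=0$ for all $y,z$. We must show that this implies $\Theta=0$.

The tensor $\Theta$ is skew in its first two and symmetric in its last two arguments. Its cyclic sum over $x,y,z$ vanishes, by the Jacobi identity and because the cyclic sum of $D(x,y)z$ is zero. Polarizing $\Theta(z,y;z,z)=0$ gives $\Theta(x,y;z,z)=-2\Theta(z,y;x,z)$. Therefore
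\[
0=\Theta(x,y;z,z)+\Theta(y,z;x,z)+\Theta(z,x;y,z)=2\Theta(x,y;z,z),
\]
and $\Theta=0$.
\end{proof}

Let $ASp(V,\Om)$ be the affine symplectic group. In its Lie algebra $\fsp(V,\Om)\oplus V$, consider the elements $X_z:=\La(z)+z$ for $z\in T$. If $\al$ is admissible, then
\begin{equation}\label{eq:brackets}
[X_x,X_y]=D(x,y),\qquad [D(x,y),X_z]=X_{D(x,y)z}.
\end{equation}
Hence $\fg:=\fk\oplus\fp$ is a subalgebra, where $\fk:=\Span\{D(x,y)\}$ and $\fp:=\{X_z\mid z\in T\}\cong T$. We denote the corresponding connected subgroup of $ASp(V,\Om)$ by $G_\al$.

\subsection{Parallel immersions}

A symplectic immersion $\phi:M\to V$ splits $M\times V$ into the tangent bundle and the $\Om$-orthogonal normal bundle. Accordingly, the flat connection is a sum $\nabla+\La$, where the connection $\nabla$ preserves both bundles and $\Om$, and where $\La$ is built at each point from the second fundamental form as above. The part of the flatness equation which preserves the splitting says that the curvature of $\nabla$ is
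\begin{equation}\label{eq:Gauss}
R(x,y)=-D(x,y).
\end{equation}
We normalize $\phi(p_0)=0$, identify $T_{p_0}M$ with its image $T$, and write $\al$ for the second fundamental form at $p_0$. The next lemma is essentially known (cf.\ \cite{Fe1,Str,KS}); we include the short argument.

\begin{lem}\label{lem:develop}
If $\phi$ has parallel second fundamental form, then $\al$ is admissible, $\phi(M)\subset G_\al\cdot0$, and $\phi(\exp_{p_0}z)=\exp(X_z)\cdot0$ whenever the left side is defined.
\end{lem}

\begin{proof}
The tensor $\La$ is parallel, so it is annihilated by the curvature (\ref{eq:Gauss}). This is (\ref{eq:triple}).

Let $\gamma$ be a curve starting at $p_0$, let $\Pi_t\in Sp(V,\Om)$ be the $\nabla$-parallel transport along it, and put $z_t:=\Pi_t^{-1}(\phi\circ\gamma)'(t)\in T$. Since $\La$ is parallel, $\Pi_t'=\Pi_t\La(z_t)$. Thus the affine maps $g_t(v):=\Pi_tv+\phi(\gamma(t))$ satisfy $g_0=Id$ and $g_t^{-1}g_t'=X_{z_t}$. It follows that $g_t\in G_\al$, and $\phi(\gamma(t))=g_t\cdot0$. If $\gamma$ is a geodesic, then $z_t=z$ is constant and $g_t=\exp(tX_z)$.
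\end{proof}

\section{Powers of a tangent vector}\label{sec:powers}

In this section $\al$ is admissible, and all identities between operators are identities in $\operatorname{End}(T)$. We write $\{B,B'\}:=BB'+B'B$ and define the adjoint by $\om(Bx,y)=\om(x,B^*y)$. Let
\[
P(x,y):=\La(x)\La(y)|_T,\qquad\text{so that}\qquad P(x,y)v=S(y,v)x.
\]
Then $A_\xi^*=-A_\xi$, $P(x,y)^*=P(y,x)$ and $D(x,y)=P(x,y)-P(y,x)$.

Let $D=D(x,y)$. Evaluating (\ref{eq:triple}) on $\xi\in N$ and using (\ref{eq:D}), we get
\begin{equation}\label{eq:DA}
[D,A_\xi]=A_{D\xi}=S(x,A_\xi y)-S(y,A_\xi x).
\end{equation}
Together with (\ref{eq:triple}), this gives
\begin{equation}\label{eq:derivation}
[D,S(z,z)]=2S(z,Dz),\qquad [D,P(z,z)]=P(z,Dz)+P(Dz,z).
\end{equation}
We use the following abbreviations for polynomial functions of $z\in T$:
\begin{gather*}
S:=S(z,z),\qquad P:=P(z,z),\qquad u:=z^3=Sz=Pz,\qquad w:=z^5=Su,\\
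C:=S(z,u),\qquad E:=S(z,w).
\end{gather*}
In this notation, (\ref{eq:adm}) and (\ref{eq:D}) give
\begin{equation}\label{eq:basic}
\al(u,y)=\al(z,(3S-2P)y),\qquad D(z,y)z=(P-S)y.
\end{equation}

\begin{lem}
Every shape operator $A=A_\xi$ satisfies
\begin{align}
2\bigl(P(z,Az)+P(Az,z)\bigr)&=-\{S,A\},\label{eq:sym}\\
2D(z,Az)&=2S(z,Az)+2\{P,A\}+[S,A].\label{eq:skew}
\end{align}
\end{lem}

\begin{proof}
Take (\ref{eq:DA}) for $D(z,y)$ and apply it to $z$. The two sides become
\[
\bigl(P(z,Az)-S(z,Az)-A(P-S)\bigr)y\qquad\text{and}\qquad\bigl(PA-P(z,Az)\bigr)y.
\]
Hence $2P(z,Az)=S(z,Az)+\{P,A\}-AS$. The adjoint of this equation is $2P(Az,z)=-S(z,Az)-\{P,A\}-SA$. Now add and subtract.
\end{proof}

\begin{lem}\label{lem:quadratic}
We have
\begin{gather}
S^2-4P^2=3[S,P],\qquad C=2\{S,P\},\qquad D(z,u)=\tfrac32C,\label{eq:quad}\\
Cz=Pu=-2w,\qquad \al(u,u)=7\al(z,w).\label{eq:five}
\end{gather}
The differentials of $u$ and $w$ at $z$ are
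\begin{equation}\label{eq:diff}
du=S+2P,\qquad dw=-SP-3PS.
\end{equation}
\end{lem}

\begin{proof}
Applying $\La(z)$ to the first equation of (\ref{eq:basic}) and then taking adjoints, we find
\[
P(z,u)=3PS-2P^2,\qquad P(u,z)=-3SP-2P^2.
\]
By (\ref{eq:sym}) and (\ref{eq:skew}) with $A=S$, the sum of these operators is $-S^2$, and their difference $D(z,u)=3\{S,P\}$ equals $C+\{S,P\}$. This proves (\ref{eq:quad}).

Applied to $z$, the first equation of (\ref{eq:quad}) reads $w-4Pu=3w-3Pu$. So $Pu=-2w$, and $Cz=Pu$ by definition. Putting $y=u$ in (\ref{eq:basic}) completes (\ref{eq:five}). Finally, $du(y)=Sy+2S(z,y)z=(S+2P)y$, and
\[
dw=S\,du+2P(u,z)=S^2-4P^2-4SP=-SP-3PS
\]
by (\ref{eq:quad}).
\end{proof}

\begin{prop}\label{prop:cubic}
Every product of three factors, each equal to $S$ or $P$, is zero. Moreover, $E=0$.
\end{prop}

\begin{proof}
Let $\delta$ denote differentiation along the vector field $z\mapsto u$. Since our identities hold for all $z$, we may apply $\delta$ to them. By (\ref{eq:sym}) and Lemma~\ref{lem:quadratic},
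\begin{equation}\label{eq:delta}
\delta S=2C,\qquad\delta P=-S^2,\qquad\delta u=-3w,\qquad\delta C=S(u,u)-3E=4E.
\end{equation}
Applying $\delta$ to $D(z,u)=\frac32C$ therefore gives $D(z,w)=-2E$. Next, we use (\ref{eq:derivation}) with $D=D(z,u)=\frac32C$, for which $Dz=-3w$. This yields
\[
[S,C]=4E,\qquad [P,C]=2\bigl(P(z,w)+P(w,z)\bigr).
\]
But $C$ is also a shape operator. So (\ref{eq:sym}) and (\ref{eq:skew}) hold for $A=C$, and they read
\[
\{S,C\}=4\bigl(P(z,w)+P(w,z)\bigr),\qquad -4D(z,w)=-4E+2\{P,C\}+[S,C].
\]
Combining these equations, we obtain
\begin{equation}\label{eq:cubic}
\delta C=[S,C]=\{P,C\}=4E,\qquad \{S,C\}=2[P,C].
\end{equation}

Now put $a:=S+2P$ and $b:=S-2P$. By (\ref{eq:quad}) we have $ab=[S,P]$ and $ba=5[S,P]$, so
\[
ba=5ab,\qquad 2C=a^2-b^2,\qquad 4S^2=a^2+6ab+b^2.
\]
Hence (\ref{eq:delta}) becomes
\[
2\delta a=a^2-6ab-3b^2,\qquad 2\delta b=3a^2+6ab-b^2.
\]
The rule $ba=5ab$ expresses every product of three factors $a,b$ as a linear combination of the four operators $K_\pm:=a^3\pm b^3$ and $L_\pm:=a^2b\pm ab^2$. In this way we compute
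\begin{align*}
4[S,C]&=24L_+, & 4\{S,C\}&=2K_-+26L_-,\\
4\{P,C\}&=K_+-13L_+, & 8[P,C]&=-24L_-,\\
4\delta C&=2K_+-114L_+, & 2\delta(ba-5ab)&=-12K_-+20L_-.
\end{align*}
By (\ref{eq:cubic}), the left column gives $K_+=37L_+$ and $K_+=69L_+$. The right column gives $K_-=-25L_-$ and $3K_-=5L_-$. Thus $K_\pm=L_\pm=0$, which is the first assertion. The second follows from $4E=[S,C]$.
\end{proof}

For $r,s\in\R$, define $\tau_{r,s}:T\to T$ by $\tau_{r,s}(z):=z+rz^3+sz^5$.

\begin{cor}\label{cor:tau}
Each $\tau_{r,s}$ is a diffeomorphism with polynomial inverse, and
\[
f_\al(\tau_{r,s}(z))=\tfrac12\al(z,z)+\bigl(r-\tfrac18\bigr)\al(z,u)+\bigl(\tfrac72r^2-\tfrac12r+s\bigr)\al(z,w).
\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:cubic} gives $Sw=Pw=Cu=Cw=0$. So $\al(u,w)=0$ by (\ref{eq:basic}), and $\delta w=2Cu-3Sw=0$. Applying $\delta$ to $\al(u,w)=0$, we get $\al(w,w)=0$.

Let $x=z+ru+sw$. Using (\ref{eq:five}) and $E=0$, we find in turn
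\begin{gather*}
\al(x,x)=\al(z,z)+2r\al(z,u)+(7r^2+2s)\al(z,w),\qquad S(x,x)=S+2rC,\\
x^3=u-3rw,\qquad x^5=w,\qquad \al(x,x^3)=\al(z,u)+4r\al(z,w).
\end{gather*}
This proves the formula for $f_\al$. It also shows that $\tau_{r',s'}\circ\tau_{r,s}=\tau_{r+r',\,s+s'-3rr'}$, so the maps $\tau_{r,s}$ form a group.
\end{proof}

\section{Parallel immersions as graphs}\label{sec:graphs}

\begin{prop}\label{prop:orbit}
If $\al$ is admissible, then $z\mapsto\exp(X_z)\cdot0$ is a diffeomorphism from $T$ onto $\Ga_\al$, and $G_\al\cdot0=\Ga_\al$.
\end{prop}

\begin{proof}
We have $\exp(X_z)\cdot0=\sum_{k\ge1}\La(z)^{k-1}z/k!$. Since $Pz=u$, $P^2z=-2w$ and $P^3=0$, this is
\begin{equation}\label{eq:geodesic}
\exp(X_z)\cdot0=\bigl(z+\tfrac16u-\tfrac1{60}w\bigr)+\bigl(\tfrac12\al(z,z)+\tfrac1{24}\al(z,u)-\tfrac1{360}\al(z,w)\bigr).
\end{equation}
The first bracket is $x=\tau_{r,s}(z)$ with $r=\frac16$ and $s=-\frac1{60}$. For these values,
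\[
r-\tfrac18=\tfrac1{24},\qquad \tfrac72r^2-\tfrac12r+s=\tfrac{35-30-6}{360}=-\tfrac1{360}.
\]
By Corollary~\ref{cor:tau}, the second bracket is $f_\al(x)$, and the first claim follows.

The stabilizer of $0$ in $G_\al$ has Lie algebra $\fk$, so the orbit $O=G_\al\cdot0$ is a connected, injectively immersed manifold of dimension $\dim T$. By the first claim, $z\mapsto\exp(X_z)\cdot0$ is an immersion $T\to O$. Hence its image $\Ga_\al$ is open in $O$. It is also closed in $O$, being closed in $V$. Thus $O=\Ga_\al$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\al$ be admissible. At the origin, $\Ga_\al$ has tangent space $T$ and second fundamental form $\al$. As $f_\al$ is even, $\Ga_\al$ is preserved by the reflection $\sigma_0:=-Id_T\oplus Id_N$. By Proposition~\ref{prop:orbit}, a subgroup of $ASp(V,\Om)$ acts transitively on $\Ga_\al$. So $\Ga_\al$ is symplectic and is preserved by the reflections at all its points, that is, it is an e.s.s.s.

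The reflection at a point preserves the covariant derivative of the second fundamental form. It also changes its sign at that point, since this tensor has three tangent arguments and normal values. So $\Ga_\al$ has parallel second fundamental form, and the same holds for any immersion onto an open subset of it.

Conversely, suppose that $\phi$ has parallel second fundamental form. By Lemma~\ref{lem:develop} and Proposition~\ref{prop:orbit}, $\al$ is admissible and $\phi(M)\subset\Ga_\al$. The image is open because the dimensions agree.
\end{proof}

The linear span of $\Ga_\al$ is $T\oplus\Span\al(T,T)$, as one sees by separating the homogeneous parts of $x+f_\al(x)$. Hence, in agreement with \cite[section 5]{KS},
\begin{equation}\label{eq:full}
\Ga_\al\text{ is full}\iff\al(T,T)\text{ spans }N\iff\xi\mapsto A_\xi\text{ is injective}.
\end{equation}

\begin{proof}[Proof of Corollary B]
The second fundamental form of $\phi$ is parallel by the reflection argument above. The induced connection is invariant under the symmetries, so it is the canonical connection of $M$, which is complete \cite{Loos}.

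By Theorem~A, $\phi:M\to\Ga_\al$ is a local diffeomorphism. By Lemma~\ref{lem:develop} and Proposition~\ref{prop:orbit}, $\phi\circ\exp_{p_0}:T\to\Ga_\al$ is a diffeomorphism. Thus $\psi:=\exp_{p_0}\circ(\phi\circ\exp_{p_0})^{-1}$ is a smooth right inverse of $\phi$. Its image is open, and it equals the closed set $\{p\in M\mid\psi(\phi(p))=p\}$. So $\psi$ is onto, and both $\phi:M\to\Ga_\al$ and $\exp_{p_0}$ are diffeomorphisms.

By (\ref{eq:geodesic}), the geodesics through the arbitrary point $p_0$ have degree at most $6$. If $\phi$ is full, then $E=0$ and (\ref{eq:full}) imply $\al(z,w)=0$, so the degree is at most $5$.

It remains to find global Darboux coordinates. Let $F(z):=z+f_\al(z)$. By (\ref{eq:basic}) and (\ref{eq:diff}), the differential of $f_\al$ at $z$ is $y\mapsto\al(z,y-\frac12Sy)$. Moreover, $A_{f_\al(z)}z=\frac12u+\frac14w$. Therefore
\[
\Om(F(z),dF(y))=\om(z,y)-\om\bigl(\tfrac12u+\tfrac14w,\;y-\tfrac12Sy\bigr)=\om\bigl(z-\tfrac12u-\tfrac12w,\;y\bigr).
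\]
On the other hand, $(d\tau_{r,s})^*=Id+r(2P-S)+s(PS+3SP)$ by (\ref{eq:diff}), whence
\[
\om(\tau_{r,s}(z),d\tau_{r,s}(y))=\om\bigl(z+2ru+(2s-5r^2)w,\;y\bigr).
\]
These two $1$-forms agree for $r=-\frac14$ and $s=-\frac3{32}$. Taking exterior derivatives gives $F^*\Om=\tau_{r,s}^*\om$. So $F\circ\tau_{r,s}^{-1}:(T,\om)\to\Ga_\al$ is a symplectomorphism.
\end{proof}

\section{Nilpotency of the transvection group}\label{sec:nilpotent}

By Corollary~B we may assume that $M=\Ga_\al$. The reflection at the point $\exp(X_z)\cdot0$ is $\exp(X_z)\sigma_0\exp(-X_z)=\exp(2X_z)\sigma_0$. So the products of two reflections generate $G_\al$, and the transvection group is the restriction of $G_\al$ to $M$. By (\ref{eq:brackets}), its Lie algebra is
\[
\fg/\fk_0,\qquad\text{where }\fk_0:=\{k\in\fk\mid k|_T=0\}.
\]
We identify $\fp$ with $T$. For odd $j$, let $T_j\subset T$ be the span of the brackets of length $j$ of elements of $\fp$. Then $T_{j+2}=[\fp,[\fp,T_j]]\subset T_j$.

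\begin{proof}[Proof of Theorem C]
By (\ref{eq:brackets}), (\ref{eq:Gauss}) and (\ref{eq:basic}), the Jacobi operator of $z$ is
\[
J=-\operatorname{ad}_z^2|_{\fp}=P-S.
\]
So $J^3=0$ by Proposition~\ref{prop:cubic}. Likewise $\La(z)^6|_T=P^3=0$, and hence $\La(z)^7=0$. Thus $\fp$ consists of nilpotent matrices in the standard faithful representation of the affine algebra on $V\oplus\R$.

We pass from $\fp$ to $\fg$ by a standard argument. The trace form $B(X,Y):=\operatorname{tr}(XY)$ vanishes on $\fp\times\fp$ by polarization. It vanishes on $\fk\times\fp$, because $k\La(z)$ interchanges $T$ and $N$ for $k\in\fk$. It vanishes on $\fk\times\fk$, because $B([X_x,X_y],k)=B(X_x,[X_y,k])=0$. By Cartan's criterion $\fg$ is solvable, and by Lie's theorem it is triangular in a suitable complex basis. The elements of $\fp$ are then strictly triangular, and they generate $\fg$. So $G_\al$ is unipotent and the transvection group is nilpotent.

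A non-zero bracket of an even number of elements of $\fp$ in $\fg/\fk_0$ acts non-trivially on $\fp$, so it can be prolonged. Hence the step is the largest odd $c$ with $T_c\neq0$.

Now let $\dim T\le4$. An operator $Y=Y^*$ has even rank, since $\om(Y\cdot,\cdot)$ is skew. This applies to the powers of the nilpotent operator $P$, so $P^2=0$. Therefore $w=-\frac12P^2z$ vanishes for all $z$, and (\ref{eq:diff}) gives $SP+3PS=0$. Together with the adjoint equation $PS+3SP=0$ and (\ref{eq:quad}), this shows that
\[
SP=PS=S^2=P^2=C=0.
\]
In the full case, $C=0$ means $\al(z,z^3)=0$ by (\ref{eq:full}), so $\deg f_\al\le2$. In any case, $\operatorname{ad}_z^4|_\fp=J^2=0$.

Suppose that $T_5\ne0$. The spaces $T_j$ decrease strictly until they vanish. Any complement of $T_3$ in $T$ generates the non-abelian nilpotent algebra $\fg$, so it has dimension at least $2$. This forces $\dim T/T_3=2$ and $\dim T_5=1$. Let $x,y\in\fp$ generate $\fg$, and put $k:=[x,y]$. The self-adjoint operator $k^2|_T$ has its image in $T_5$, so it is zero.

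The brackets of length $5$ in $x,y$ are linear combinations of the elements $[z_1,[z_2,[z_3,k]]]$ with $z_i\in\Span(x,y)$. This expression is symmetric in the $z_i$, because $[k,k]=0$ and $[k,[z_3,k]]=-k^2z_3=0$. For $z_1=z_2=z_3=z\neq0$ we may write $k=[z,z']$ with $z'\in\fp$, and the expression is $\operatorname{ad}_z^4z'=0$. So all these brackets vanish and $T_5=0$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

The two constructions of this section prove the two parts of Theorem~D.

\subsection{Dimension six}

Let $m\in\{5,6\}$. Let $V$ have the basis $e_{\pm1},\dots,e_{\pm m}$, where $\Om(e_i,e_{-i})=1$ for $i>0$ and $\Om(e_i,e_j)=0$ for $i+j\neq0$. Let $T$ and $N$ be spanned by the vectors of odd and of even index, respectively. We put
\[
\al(e_1,e_1)=e_2,\quad\al(e_1,e_3)=e_4,\quad\al(e_1,e_{-3})=\al(e_3,e_{-5})=-e_{-2},\quad\al(e_1,e_{-5})=2e_{-4}.
\]
If $m=6$, we also put $\al(e_1,e_5)=e_6$ and $\al(e_3,e_3)=7e_6$. On all other unordered pairs of basis vectors, $\al$ is zero. For $z=e_1$ we obtain $u=e_3$, $w=e_5$ and
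\[
\begin{array}{c|ccc}
y&e_3&e_{-5}&e_{-3}\\\hline
Sy&e_5&-e_{-3}&-e_{-1}\\
Py&-2e_5&-2e_{-3}&e_{-1}
\end{array}
\]

\begin{prop}
The form $\al$ is admissible, and the transvection group of $\Ga_\al$ has step $5$.
\end{prop}

\begin{proof}
Call a multilinear form {\em balanced} if it vanishes on basis vectors unless exactly one index is negative and the indices sum to zero. The form $\Om(\al(x,y),\xi)$ is balanced. Joining two balanced forms by one contraction with $\Om^{-1}$ gives a balanced form. Hence $\Om(\Theta(x,y;z,v),\xi)$ is balanced, with $\Theta$ from (\ref{eq:Theta}).

We evaluate this form on basis vectors, and we may assume $x\ne y$. If $\xi$ has negative index, then $x,y,z,v$ have positive odd indices, not all equal to $1$, with sum at most $6$. So these indices are $1,1,1,3$ in some order. If $\xi$ has positive index, then the four positive indices have sum at most $5$. So $\xi=e_2$, and the other indices are $1,1,1,-5$.

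Thus we only need $\Theta(e_1,y;e_1,e_1)=0$, that is $\al(e_3,y)=\al(e_1,(3S-2P)y)$, for $y=e_3$ and $y=e_{-5}$. By the table, these equations are $\al(e_3,e_3)=7\al(e_1,e_5)$ and $\al(e_3,e_{-5})=\al(e_1,e_{-3})$, and both hold.

The Jacobi operator of $e_1$ satisfies $J^2e_{-5}=-2e_{-1}$, so $T_5\neq0$. Pairing a bracket of length $7$ with an eighth tangent vector gives a balanced form. It vanishes, since seven positive indices have sum greater than $5$. So $T_7=0$.
\end{proof}

We have $f_\al(te_1)=\frac12t^2e_2-\frac18t^4e_4$. By (\ref{eq:geodesic}), the geodesic with initial vector $e_1$ has degree $m$. For $m=5$ the graph is full by (\ref{eq:full}). This proves the first part of Theorem~D.

\subsection{Arbitrary step}

Exterior algebras are a classical source of nil algebras with large nilpotency index; see for instance \cite{Sh}. They also serve our purpose.

For $m\ge1$, let $\mathcal E=\mathcal E_{ev}\oplus\mathcal E_{odd}$ be the complex exterior algebra on $2m$ generators. We write $\bar\xi$ for the conjugation of coefficients and $\int\xi$ for the coefficient of the product of all generators. On the real vector spaces $T:=\mathcal E_{odd}\times\mathcal E_{odd}$ and $N:=\mathcal E_{ev}$ we define
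\[
\al(x,y):=x_1y_2+y_1x_2,\qquad \Om(x+\xi,y+\eta):=\operatorname{Im}\int\bigl(\al(\bar x,y)+\xi\bar\eta\bigr).
\]
The form $\Om$ is symplectic, as it is the imaginary part of a non-degenerate Hermitian form. The form $\al$ is symmetric and $\mathcal E_{ev}$-bilinear, and $A_\xi x=\xi\bar x$.

\begin{prop}
The graph $\{(x_1,x_2,x_1x_2)\}\subset T\oplus N$ of the exterior product is an e.s.s.s. Its transvection group has step $2m-1$, and its derived length exceeds $i$ if $3^i\le2m-1$.
\end{prop}

\begin{proof}
Odd elements anticommute, so $\al(z,z)z=2z_1z_2(z_1,z_2)=0$. Polarization gives $2\al(z,y)z=-\al(z,z)y$. Since $Sy=\al(z,z)\bar y$ and $Py=\al(z,y)\bar z$, it follows that $\al(z,Sy)=0$ and
\[
-2\al(z,Py)=-2\al(z,y)\al(z,\bar z)=\al(z,z)\al(y,\bar z)=\al(z^3,y).
\]
So $\al$ is admissible. Moreover $\al(z,z^3)=0$, hence $f_\al(x)=x_1x_2$, and Theorem~A applies.

By (\ref{eq:D}), the triple bracket is $D(x,y)z=\al(y,z)\bar x-\al(x,z)\bar y$. It adds exterior degrees, so $T_{2m+1}=0$. For real odd elements $\beta,\gamma,\zeta$ we find
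\[
D\bigl((\beta,0),(0,\gamma)\bigr)(\zeta,0)=(\zeta\gamma\beta,0),\qquad
D\bigl((0,\beta),(\gamma,0)\bigr)(0,\zeta)=(0,\gamma\zeta\beta).
\]
Let $U_j\subset T$ be the space of real elements which are homogeneous of odd degree $j$. The last formulas show that $[[U_i,U_j],U_k]=U_{i+j+k}$. By induction, $T_{2m-1}\supset U_{2m-1}\neq0$, and the $i$-th derived algebra of $\fg/\fk_0$ contains $U_{3^i}$.
\end{proof}

Since $\dim T=2^{2m+1}$, this completes the proof of Theorem~D.

\bigskip\noindent{\bf Remark.} Let $c(d)$ be the largest step which occurs in dimension at most $d$. For $d\ge8$, these examples and the strict decrease of the spaces $T_j$ give $\log_2d-4<c(d)<2d$. We have not determined the order of growth of $c(d)$.

\section{Immersions which are not full}\label{sec:nonfull}

Let $(M,\om)$ be as in Theorem~E and let $T=T_{p_0}M$. Let $\al$ be the second fundamental form at $p_0$ of any extrinsic symplectic immersion which induces $\om$. In this section we regard $\al$ and $S(\cdot,\cdot)$ as linear maps on $\Sym^2T$.

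Since $\om(S(x,y)x,y)=\Om(\al(x,y),\al(x,y))=0$, equations (\ref{eq:D}) and (\ref{eq:Gauss}) give
\[
\om(S(x,x)y,y)=\om(R(x,y)x,y).
\]
So $S:\Sym^2T\to\fsp(T,\om)$ depends only on $\om$ and the curvature (cf.\ \cite[Lemma 1.8]{CGRS}). The same is true of the $2$-form $Q:=\al^*\Om$ on $\Sym^2T$, because $Q(x\cdot y,t)=\om(S(t)x,y)$. Its null space is $\ker S$. In particular, (\ref{eq:full}) gives $\dim V_0=\dim M+\rk Q$. We define
\begin{equation}\label{eq:H}
\begin{aligned}
I&:=\Span\bigl\{x^3\cdot y-x\cdot\bigl(3S(x,x)y-2S(x,y)x\bigr)\bigm| x,y\in T\bigr\}\subset\Sym^2T,\\
H&:=\ker S/I.
\end{aligned}
\end{equation}
The quotient makes sense, since $I\subset\ker\al\subset\ker S$ by (\ref{eq:adm}).

\begin{proof}[Proof of Theorem E]
We assign to an immersion the subspace $\ker\al/I\subset H$, which depends only on its class modulo $ASp(V,\Om)$. We may assume $\dim V\geq\dim M$, and we normalize all immersions so that $\phi(p_0)=0$ and $d\phi_{p_0}$ is a fixed symplectic inclusion $T\subset V=T\oplus N$. By Lemma~\ref{lem:develop} and Corollary~B, $\phi$ is then determined by $\al$. So two such immersions are equivalent if and only if their forms $\al$ differ by an element of $Sp(N)$.

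Let $Z$ be a subspace with $I\subset Z\subset\ker S$. The form induced by $Q$ on $\Sym^2T/Z$ has null space $\ker S/Z$. Hence $\Sym^2T/Z$ admits a form-preserving linear injection into $N$ if and only if
\[
\dim N\ge\rk Q+2\dim(\ker S/Z),
\]
which is the stated bound on the codimension. By Witt's extension theorem, the injection is unique up to $Sp(N)$. So our assignment takes values in the asserted set and is injective.

Conversely, given $Z$ and such an injection, let $\al$ be its composition with the projection $\Sym^2T\to\Sym^2T/Z$. Then $\ker\al=Z$ and $\al^*\Om=Q$, so $A_{\al(x,y)}$ is the given operator $S(x,y)$. As $I\subset Z$, the form $\al$ is admissible. By Theorem~A and (\ref{eq:Gauss}), $\Ga_\al$ is a simply connected symmetric space with the same curvature as $M$, and $M$ is simply connected by Corollary~B. Hence there is an isomorphism of symmetric spaces $M\to\Ga_\al$ which sends $p_0$ to $0$ and has differential $Id_T$ there \cite{Loos}. It preserves the symplectic forms, since these are parallel. This is an extrinsic symplectic immersion with invariant $Z/I$.
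\end{proof}

\end{document}
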